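# The sharp size of the derivatives of an entire function on its fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Eremenko proved that a transcendental entire function $f$ takes every large value $w$ at a point where $|f'|\ge |w|^{1-\varepsilon}$. We obtain the asymptotically sharp bound, for derivatives of every order: $f$ takes every large value $w$ at a point where $|f^{(k)}|\ge(1-o(1))M(r,f^{(k)})$, with $r$ defined by $M(r,f)=|w|$. This follows from a dichotomy. Either $f^{(k)}$ is unbounded on all but at most two fibres of $f$, or its supremum on $\{f=w\}$ is asymptotic to its supremum on the whole set $\{|f|\le|w|\}$. We also treat meromorphic functions and entire functions of several variables.

## 1. Introduction

Throughout, $k\ge1$ is an integer, $M(r,f)=\max_{|z|\le r}|f(z)|$, $\mathbb D(a,r)$ is an open disc, and $\mathbb D=\mathbb D(0,1)$.

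### Known results

Weitsman conjectured that the derivative of a non-linear entire function is unbounded on the preimage of every unbounded set. Bergweiler and Eremenko proved this in the following stronger form, which is the best result of its kind known to me.

**Theorem A** [BE]. *Let $f$ be transcendental entire and $\varepsilon>0$. For every $w$ of sufficiently large modulus there is $z$ with $f(z)=w$ and $|f'(z)|\ge|w|^{1-\varepsilon}$.*

They showed that the exponent cannot be replaced by $1$. They also noted that Wiman–Valiron theory [H2] gives precise information when $|w|=M(r,f)$, but only for $r$ outside an exceptional set.

Their proof starts from the theorem of Lappan and Hinkkanen [L, Hi]. This implies that if $f'$ is bounded on three fibres of an entire function $f$, then its spherical derivative is bounded. By results of Clunie–Hayman and Pommerenke, $|f'|\le C(1+|f|)$ and $f$ is of exponential type; see [BE, Lemmas 3, 4 and 6].

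Versions of Lappan's theorem for higher derivatives [X, TT, AMT] have additional hypotheses on lower derivatives or on multiplicities, which force normality. For $k\ge2$, a bound on $f^{(k)}$ alone cannot do this, as the functions $nz$ show. Even a bound on $|f^{(k)}|/(1+|f|^{k+1})$ need not give quasi-normality [NP].

### New results

**Theorem 1.** *Let $f$ be transcendental entire, let $k,N\ge1$ and $\varepsilon>0$. For every $w$ of sufficiently large modulus there are at least $N$ distinct points $z$ with*
$$f(z)=w,\qquad |f^{(k)}(z)|\ge(1-\varepsilon)M(r,f^{(k)}),$$
*where $r$ is defined by $M(r,f)=|w|$.*

A classical estimate, recalled in Section 2, gives
$$M(r,f^{(k)})\ge(1-o(1))\,|w|\left(\frac{\log|w|}{r\log r}\right)^k. \tag{1}$$
Since $r=|w|^{o(1)}$, Theorem 1 contains Theorem A. If $f$ has positive lower order, the loss $|w|^{\varepsilon}$ becomes at most a power of $\log|w|$. Theorem 1 also gives Weitsman's statement for every $k$: *if $f$ is entire and $f^{(k)}$ is bounded on the preimage of an unbounded set, then $f$ is a polynomial of degree at most $k$.*

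Theorem 1 is sharp. For $f=e^z-1$ we have $M(r,f^{(k)})=|w|+1$, while $|f^{(k)}|=|w+1|$ at every $w$-point. So $1-\varepsilon$ cannot be replaced by $1$. Nor can $N$ be infinite, since every derivative of $\cos\sqrt z$ tends to $0$ along every fibre.

Behind Theorem 1 is an asymptotic identity. For a family $\mathcal F$ of functions meromorphic in $\mathbb C$, possibly a single function, put
$$D(w)=\sup\{|f^{(k)}(z)|: f\in\mathcal F,\ f(z)=w\},\qquad S(t)=\sup_{|w|\le t}D(w),$$
where $w\in\mathbb C$ and $\sup\emptyset=0$.

**Theorem 2.** *Suppose that $f^{(k)}\not\equiv0$ for some $f\in\mathcal F$. Let $q=3$ if all members of $\mathcal F$ are entire, and $q=(k+1)^2+1$ otherwise. If $D$ is finite at $q$ distinct points, then $D$ is finite and continuous in $\mathbb C$, $\log D$ is subharmonic, and*
$$\lim_{w\to\infty}\frac{D(w)}{S(|w|)}=1 .$$
*Moreover, there is $\alpha\in[0,k+1]$ such that $S(t)/t^\alpha$ is non-increasing and $S(st)/S(t)\to s^\alpha$ as $t\to\infty$, for each $s>0$. If all members are entire, then $\alpha\le1$, with equality if one of them is transcendental.*

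In particular, *if $f$ is entire and $f^{(k)}$ is bounded on three fibres, then $|f^{(k)}|\le C(1+|f|)$*. By Gronwall's inequality, $f$ is then of exponential type.

The main tool is a local theorem of Lappan type with no hypothesis on lower derivatives or multiplicities. Put
$$W(t)=t(\log t)^k\quad(t\ge e),\qquad W(t)=e\quad(0\le t\le e).$$

**Theorem 3.** *Let $E\subset\mathbb C$ be finite, let $f$ be meromorphic in $\mathbb D$, and suppose that $(1-|z|^2)^k|f^{(k)}(z)|\le K$ whenever $f(z)\in E$.*

*(a) If $f$ is holomorphic and $E$ has three points, then*
$$(1-|z|^2)^k|f^{(k)}(z)|\le C(k,E,K)\,W(|f(z)|)\qquad(z\in\mathbb D).$$

*(b) If $E$ has $(k+1)^2+1$ points and $p>k+1$, then away from the poles*
$$(1-|z|^2)^k|f^{(k)}(z)|\le C(k,E,K,p)\,(1+|f(z)|)^p.$$

For odd $k$, the family $\{\cos nz\}$ shows that three values cannot be replaced by two in Theorems 2 and 3. I do not claim that the number $(k+1)^2+1$ is optimal for $k\ge2$.

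Finally, any improvement of the bounds $|w|^{1-\varepsilon}$ has to depend on $f$, as the bound in Theorem 1 does.

**Theorem 4.** *Let $\Psi:[0,\infty)\to(0,\infty)$ be continuous, with $\Psi(t)/t^\beta\to\infty$ as $t\to\infty$ for every $\beta<1$. There is a transcendental entire function $f$ with $|f^{(k)}|\le\Psi(|f|)$ in $\mathbb C$.*

The proof of Theorem 3 adapts two classical ideas: Ahlfors's maximum point argument [A] and Zalcman's rescaling [Z]. Beyond basic function theory and potential theory, we use only Nevanlinna's two main theorems [H1]. The second is used in this form: if $g$ is non-constant entire and $E\subset\mathbb C$ has three points, then
$$(2-o(1))T(r,g)\le\sum_{a\in E}\overline N\Big(r,\frac1{g-a}\Big) \tag{2}$$
as $r\to\infty$ outside a set of finite measure.

## 2. Preliminaries

We first recall the proof of (1), which goes back to Vijayaraghavan [V]. Write $M(r)=M(r,f)$. At a point of maximum modulus on $|z|=r$, the number $|f'|$ is at least the left derivative of $M$ at $r$. Since $\log M$ is convex in $\log r$,
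$$M(r,f')\ge \frac{M(r)}{r}\cdot\frac{\log M(r)-\log M(1)}{\log r}\qquad(r>1).$$
For transcendental $f$ we have $\log r=o(\log M(r))$, so $\log M(r,f')\ge(1-o(1))\log M(r)$. Iteration gives (1).

The first lemma transfers a bound for $f^{(k)}$ from one fibre to nearby fibres. Put
$$\theta=(4k+1)^{-k},\qquad L=4k/\theta .$$

**Lemma 1.** *Let $f$ be holomorphic on $\overline{\mathbb D}(z_0,\rho)$, and let $w_0=f(z_0)$. Suppose that on this disc $\max|f-w_0|=A$ and $|f^{(k)}|\le B$, where $A,B>0$. Write*
$$b=\frac{|f^{(k)}(z_0)|}{B},\qquad g(\zeta)=\frac{f(z_0+\rho\zeta)-w_0}{A}=\sum_{j\ge1}c_j\zeta^j .$$

*(i) We have $\max_{1\le j\le k}|c_j|\ge b/k$.*

*(ii) Let $w\in\mathbb C$ and $K\ge0$. If $|f^{(k)}|\le K$ at all $w$-points of $f$ in the disc (there may be none), then*
$$|f^{(k)}(z_0)|\le K+LB\,\big(|w-w_0|/A\big)^{1/(k+1)}.$$

*Proof.* Put $h(\zeta)=f^{(k)}(z_0+\rho\zeta)/B$ and $\mu=B\rho^k/(k!A)$. Then $|h|\le1$, $g^{(k)}=k!\mu h$ and $|c_k|=\mu b$. Taylor's formula gives
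$$1=M(1,g)\le\sum_{j<k}|c_j|+\mu .$$
Multiplying by $b\le1$ gives $b\le\sum_{j\le k}|c_j|$, which proves (i).

For (ii), put $\eta=(|w-w_0|/A)^{1/(k+1)}$. The assertion is trivial if $\eta=0$ or $b\le L\eta$. Otherwise $s=k\eta$ satisfies $0<s<\theta b/4$. Write
$$P(\zeta)=\sum_{j=1}^kc_j\zeta^j=c_k\prod_{j=1}^k(\zeta-\zeta_j),\qquad \zeta_1=0,\qquad m=M(s,P).$$
By Cauchy's estimates and (i), $m\ge|c_k|s^k$ and $m\ge bs^k/k$. Schwarz's lemma gives $|h(\zeta)-h(0)|\le2|\zeta|$. Hence, for $|\zeta|\le s$,
$$|g(\zeta)-P(\zeta)|\le2\mu s^{k+1}=\frac{2s}{b}|c_k|s^k\le\frac{\theta m}{2}.$$

Choose $s'\in(0,s]$ with $|s'-|\zeta_j||\ge s/(2k)$ for all $j$. This is possible because the excluded subset of $(0,s]$ has length at most $s/(2k)+(k-1)s/k<s$. On $|\zeta|=s'$ we have
$$s+|\zeta_j|\le2s+|\zeta-\zeta_j|\le(4k+1)|\zeta-\zeta_j|.$$
Thus $|P|\ge\theta m$ on this circle, and so
$$|g|\ge\frac{\theta m}2\ge\frac{\theta bs^k}{2k}>\frac{2s^{k+1}}k>\eta^{k+1}$$
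there. Since $g(0)=0$, Rouché's theorem gives $\zeta$ with $|\zeta|<s$ and $g(\zeta)=(w-w_0)/A$. Therefore $b\le|h(\zeta)|+2s\le K/B+L\eta$. ∎

**Lemma 2.** *Let $f$ be meromorphic in $\mathbb D$, and let $\sigma:\mathbb C\to(0,\infty)$ be continuous. Suppose that*
$$\Phi(z)=(1-|z|^2)^k|f^{(k)}(z)|\,\sigma(f(z)), \tag{3}$$
*defined away from the poles, attains a positive maximum at $z_0$. Put $w_0=f(z_0)$ and $X=(1-|z_0|^2)^k|f^{(k)}(z_0)|$. Let $A>0$ and $Q\ge1$ satisfy $\sigma\ge\sigma(w_0)/Q$ on $\overline{\mathbb D}(w_0,A)$. Then the following hold with $C=C(k,Q)$.*

*(i) If $\sigma$ is smooth and $\Delta\log\sigma\ge\kappa/A^2$ in $\mathbb D(w_0,A)$, where $0<\kappa\le1$, then $X\le CA\kappa^{-k/2}$.*

*(ii) If $(1-|z|^2)^k|f^{(k)}(z)|\le K$ on $f^{-1}(a)$, and*
$$2^{k+1}LQ\,\big(|a-w_0|/A\big)^{1/(k+1)}\le1,$$
*then $X\le C(A+K)$.*

*Proof.* Put $d=1-|z_0|^2$. On $\overline{\mathbb D}(z_0,d/4)$ we have $1-|z|^2\ge d/2$. Let $\rho$ be the largest number in $(0,d/4]$ such that $|f-w_0|\le A$ on $\overline{\mathbb D}(z_0,\rho)$. Cauchy's estimate gives
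$$X\le k!\,A\,(d/\rho)^k. \tag{4}$$
If $\rho=d/4$, both assertions follow. Otherwise $\max|f-w_0|=A$ on this disc. By the maximality of $\Phi(z_0)$, Lemma 1 applies with
$$B=2^kQ|f^{(k)}(z_0)|,\qquad b=(2^kQ)^{-1}.$$
In case (ii), Lemma 1(ii) gives $X\le2^kK+X/2$, as required.

In case (i), the function $\log\sigma(w)-\kappa|w-w_0|^2/(4A^2)$ is subharmonic in $\mathbb D(w_0,A)$. Also $\Delta\log(1-|z|^2)\ge-16/d^2$ in $\mathbb D(z_0,\rho)$. Hence
$$\log\Phi(z)+\frac{4k|z-z_0|^2}{d^2}-\frac{\kappa|f(z)-w_0|^2}{4A^2}$$
is subharmonic in $\mathbb D(z_0,\rho)$. Apply the sub-mean inequality on circles about $z_0$ with radii increasing to $\rho$, and use $\Phi\le\Phi(z_0)$. Parseval's identity and Lemma 1(i) give
$$\frac{4k\rho^2}{d^2}\ge\frac\kappa4\sum_{j\ge1}|c_j|^2\ge\frac{\kappa b^2}{4k^2}.$$
Now (4) proves (i). ∎

**Lemma 3.** *Let $g$ be holomorphic in $\mathbb D(0,R)$, with $|g^{(j)}(0)|\le2e$ for $0\le j<k$ and $|g^{(k)}|\le2^kW(|g|)$. Then $|g(\zeta)|<\exp(2e^{2|\zeta|})$.*

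*Proof.* Let $Y(s)=\exp(2e^{2s})$. By induction, $Y^{(j)}/Y$ is a polynomial in $\log Y$ with non-negative coefficients and leading term $(2\log Y)^j$. Hence $Y^{(j)}(0)\ge e^2>2e$ and $Y^{(k)}\ge2^kW(Y)$.

If the assertion fails, take a point $\zeta$ of least modulus $s$ with $|g(\zeta)|=Y(s)$. Since $W$ is non-decreasing, Taylor's formula gives
$$|g(\zeta)|<\sum_{j<k}\frac{Y^{(j)}(0)}{j!}s^j+\int_0^s\frac{(s-x)^{k-1}}{(k-1)!}Y^{(k)}(x)\,dx=Y(s),$$
a contradiction. ∎

## 3. Proof of Theorem 3

For $0<s<1$, the function $f(sz)$ satisfies the same hypothesis as $f$. Letting $s\to1$ at the end, we may therefore assume that $f$ extends to a neighbourhood of $\overline{\mathbb D}$. We may also assume that $f^{(k)}\not\equiv0$.

### Part (a)

Define $\Phi$ by (3) with $\sigma(w)=1/W(|w|)$. It vanishes on $\partial\mathbb D$, so it attains its maximum inside. If the assertion is false, there are functions $f_n$ satisfying the hypothesis for which
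$$\Lambda_n=\max\Phi_n=\Phi_n(z_n)\to\infty .$$

*The values $f_n(z_n)$ are bounded.* For $|w|>e$ we have
$$\Delta\log\sigma(w)=\frac{k}{|w|^2\log^2|w|}.$$
Suppose that $w_0=f_n(z_n)$ satisfies $|w_0|\ge2e$. Then Lemma 2(i) applies with $A=|w_0|/2$, $\kappa=(3\log(3A))^{-2}$, and $Q$ depending only on $k$. It gives
$$\Lambda_n\le \frac{C(k)\,A\log^k(3A)}{W(2A)}\le C'(k).$$
So $|f_n(z_n)|<2e$ for large $n$.

*Rescaling.* Put $d_n=1-|z_n|^2$ and $b_n=|f_n^{(k)}(z_n)|$, so that $b_n\ge\Lambda_n/d_n^k$. Define $\rho_n>0$ by
$$\max_{1\le j\le k}\rho_n^j|f_n^{(j)}(z_n)|=1. \tag{5}$$
Then $\rho_n^kb_n\le1$, and hence $\rho_n/d_n\to0$. On the discs $|\zeta|<d_n/(4\rho_n)$, whose radii tend to infinity, define
$$g_n(\zeta)=f_n(z_n+\rho_n\zeta),\qquad h_n(\zeta)=f_n^{(k)}(z_n+\rho_n\zeta)/b_n .$$
These functions satisfy
$$|g_n^{(k)}|\le|h_n|\le2^kW(|g_n|),\qquad |h_n(0)|=1,$$
and $|h_n|\le2^kK/\Lambda_n$ on $g_n^{-1}(E)$.

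By Lemma 3 and Montel's theorem, along a subsequence $g_n\to g$ and $h_n\to h$ locally uniformly, with $g$ and $h$ entire. By (5), $g$ is non-constant. Also $|h(0)|=1$ and
$$|h|\le2^kW(|g|)\le C(1+|g|)^{3/2}.$$
By Hurwitz's theorem, $h$ vanishes on $g^{-1}(E)$. Now (2) and the first main theorem give
$$(2-o(1))T(r,g)\le N(r,1/h)\le T(r,h)+O(1)\le\tfrac32T(r,g)+O(1)$$
outside a set of finite measure. This is a contradiction.

### Part (b)

Let $q=(k+1)^2+1$. Decreasing $p$ strengthens the assertion, so assume $k+1<p<q/(k+1)$. Choose $\beta$ with $p/q<\beta<1/(k+1)$, and put $\gamma=(q\beta-p)/2>0$. For small $\delta>0$ set
$$\sigma(w)=(1+|w|^2)^\gamma\prod_{a\in E}\max(|w-a|,\delta)^{-\beta}.$$

If $|w_0-a|\le2\delta$ for some $a\in E$, then $\sigma\ge\sigma(w_0)/Q$ on $\overline{\mathbb D}(w_0,1)$, with $Q=C_1\delta^{-\beta}$ and $C_1$ independent of small $\delta$. Since $\beta<1/(k+1)$, we can fix $\delta$ so small that
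$$2^{k+1}LC_1\delta^{-\beta}(2\delta)^{1/(k+1)}\le1. \tag{6}$$
From now on all constants, including those implicit in $\asymp$, depend only on $k,E,K,p$. We have $\sigma(w)\asymp(1+|w|)^{-p}$ in $\mathbb C$, so it suffices to bound $\Phi$.

Since $p>k+1$, the function $|f^{(k)}|\sigma(f)$ tends to zero at each pole. Thus $\Phi$ attains its maximum at a point $z_0\in\mathbb D$ where $w_0=f(z_0)$ is finite.

If $\operatorname{dist}(w_0,E)\le2\delta$, then (6) and Lemma 2(ii), with $A=1$, bound $\Phi(z_0)$.

Otherwise put $A=\frac12\operatorname{dist}(w_0,E)>\delta$. On $\overline{\mathbb D}(w_0,A)$ we have $\operatorname{dist}(w,E)>\delta$ and $1+|w|\asymp A$. Hence on this disc
$$\sigma\asymp A^{-p},\qquad \Delta\log\sigma=\frac{4\gamma}{(1+|w|^2)^2}\ge cA^{-4},$$
where we may take $0<c\le\delta^2$. Lemma 2(i), with $\kappa=cA^{-2}$, gives
$$\Phi(z_0)\le CA^{k+1-p}\le C\delta^{k+1-p}.\qquad∎$$

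## 4. Proof of Theorem 2

**Step 1: finiteness.** Let $E$ consist of $q$ points where $D$ is finite, and let $K=\max_E D$. Apply Theorem 3 at the origin to all translates of members of $\mathcal F$. This gives
$$D(w)\le CW(|w|)\quad\text{or}\quad D(w)\le C_p(1+|w|)^p\ \ \text{for all }p>k+1, \tag{7}$$
in the entire and meromorphic cases respectively.

**Step 2: continuity.** Let $t>0$ and $|w|,|w_0|\le t$. Suppose that $f\in\mathcal F$, $f(z_0)=w_0$ and $f^{(k)}(z_0)\ne0$. By Liouville's theorem there is a largest closed disc about $z_0$ on which $|f-w_0|\le t$. Apply Lemma 1(ii) on this disc with $A=t$, $B=S(2t)$ and $K=D(w)$. Taking the supremum over $f$ and $z_0$, and then interchanging $w$ and $w_0$, we get
$$|D(w)-D(w_0)|\le L\,S(2t)\left(\frac{|w-w_0|}{t}\right)^{1/(k+1)}\qquad(|w|,|w_0|\le t). \tag{8}$$

**Step 3: subharmonicity.** It suffices to prove the sub-mean inequality for $\log D$ on all small circles about a point $w_0$ with $D(w_0)>0$.

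Choose $f_n\in\mathcal F$ and $z_n$ with $f_n(z_n)=w_0$ and $0<|f_n^{(k)}(z_n)|\to D(w_0)$. Let $\rho_n$ be the radius of the largest closed disc about $z_n$ on which $|f_n-w_0|\le1$. The functions
$$g_n(\zeta)=f_n(z_n+\rho_n\zeta)-w_0,\qquad h_n(\zeta)=f_n^{(k)}(z_n+\rho_n\zeta)$$
are bounded in $\mathbb D$ by $1$ and $S(|w_0|+1)$ respectively. Pass to locally uniform limits $g$ and $h$ along a subsequence. By Lemma 1(i), $g$ is non-constant. By continuity of $D$, we have $|h|\le D(w_0+g)$, with equality at $0$.

There are an integer $m\ge1$ and a conformal map $\chi$ near $0$ with $\chi(0)=0$ and $g(\chi(\xi))=\xi^m$. For small $s>0$,
$$\log D(w_0)\le\frac1{2\pi}\int_0^{2\pi}\log|h(\chi(se^{i\varphi}))|\,d\varphi\le\frac1{2\pi}\int_0^{2\pi}\log D(w_0+s^me^{im\varphi})\,d\varphi .$$
Thus $\log D$ is subharmonic. By hypothesis it is not identically $-\infty$.

**Step 4: the function $S$.** By Step 3, $S(t)=\max_{|w|=t}D(w)>0$ for $t>0$, and $\log S$ is a non-decreasing convex function of $\log t$. Its slope increases to
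$$\alpha=\lim_{t\to\infty}\frac{\log S(t)}{\log t}.$$
By (7), $\alpha\le k+1$, and $\alpha\le1$ in the entire case. It follows that $S(t)/t^\alpha$ is non-increasing and that $S(st)/S(t)\to s^\alpha$.

For every entire $f\in\mathcal F$, the definition of $S$ gives
$$S(M(r,f))\ge M(r,f^{(k)}). \tag{9}$$
If $f$ is transcendental, (1) and (9) give $\alpha\ge1$.

**Step 5: the asymptotic identity.** Put $D_t(w)=D(tw)/S(t)$ for $t\ge1$. By (8) and Step 4, these functions are uniformly bounded and equicontinuous on compact sets. Let $D_*$ be any locally uniform limit along a sequence $t\to\infty$. Then $\log D_*$ is subharmonic, and
$$D_*(w)\le|w|^\alpha\quad(w\ne0),\qquad \max_{|w|=1}D_*(w)=1 .$$
So the subharmonic function $\log D_*(w)-\alpha\log|w|$ attains its maximum $0$ in $\mathbb C\setminus\{0\}$. It therefore vanishes identically. Since this holds for every limit $D_*$, we have $D_t\to1$ uniformly on the unit circle. ∎

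## 5. Proof of Theorem 1

Take $\mathcal F=\{f\}$. If $D(w)=\infty$, infinitely many $w$-points have the required property. So there is nothing to prove if $D$ is finite at no more than two points.

Otherwise Theorem 2 applies with $\alpha=1$. Together with (9), it already proves the case $N=1$. For general $N$, it suffices to show that every sequence $w_n\to\infty$ has a subsequence along which there are $N$ distinct $w_n$-points with $|f^{(k)}|\sim S(|w_n|)$.

Choose $z_n$ with $f(z_n)=w_n$ and $|f^{(k)}(z_n)|\sim S(|w_n|)$. Choose $\lambda_n$ with $\lambda_n^k=w_n/f^{(k)}(z_n)$, and put
$$F_n(\zeta)=f(z_n+\lambda_n\zeta)/w_n .$$
Then $F_n(0)=F_n^{(k)}(0)=1$. Recall that $S(t)$ is non-decreasing, $S(t)/t$ is non-increasing, and $S(\eta t)\sim\eta S(t)$. So for each fixed $\eta>0$,
$$|F_n^{(k)}|\le(1+o(1))\max(|F_n|,\eta)\quad\text{uniformly in }\mathbb C. \tag{10}$$

Let $J_n=\max_{0\le j<k}|F_n^{(j)}(0)|\ge1$ and $G_n=F_n/J_n$. By (10) and Lemma 3, along a subsequence $G_n$ converges locally uniformly to an entire function $G\not\equiv0$. Put $a=G(0)=\lim 1/J_n$. Since $\eta$ in (10) is arbitrary, $|G^{(k)}|\le|G|$. By Liouville's theorem, $G^{(k)}=cG$ for a constant $c$ with $|c|\le1$.

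**Claim.** *If $\zeta_n\to\zeta_0\in\mathbb C$ and $F_n(\zeta_n)=1$, then $F_n^{(k)}(\zeta_n)\to c$.*

Put $H_n=G_n^{(k)}/G_n=F_n^{(k)}/F_n$. We must show that $H_n(\zeta_n)\to c$. Since $G(\zeta_0)=a$, this is clear if $a\ne0$.

Suppose $a=0$, and let $m$ be the multiplicity of the zero $\zeta_0$ of $G$. Take a closed disc $U$ about $\zeta_0$ containing no other zero of $G$. For large $n$, write $G_n=P_nE_n$, where $P_n$ is monic of degree $m$ with zeros tending to $\zeta_0$, and $E_n$ converges uniformly on $U$ to a zero-free function. Separating principal parts, write
$$H_n=V_n+R_n/P_n,$$
where $V_n$ is holomorphic on $U$ and $R_n$ is a polynomial of degree less than $m$. The function $V_n$ is the Cauchy integral of $H_n$ over $\partial U$. Hence $V_n\to c$ uniformly near $\zeta_0$.

Fix $\eta\in(0,1)$. As $0\ne P_n(\zeta_n)\to0$, the lemniscates
$$\Gamma_n=\{\zeta:|P_n(\zeta)|=\eta|P_n(\zeta_n)|\}$$
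shrink to $\zeta_0$. On them, $|F_n|=|G_n/G_n(\zeta_n)|\to\eta$ uniformly. By (10), for large $n$ we have $|H_n|\le2$, and hence $|R_n/P_n|\le4$, on $\Gamma_n$.

The rational function $R_n^m/P_n^{m-1}$ is holomorphic on $\{|P_n|\ge\eta|P_n(\zeta_n)|\}$, including at infinity. On $\Gamma_n$ its modulus is at most $4^m\eta|P_n(\zeta_n)|$. The maximum principle gives
$$|R_n(\zeta_n)/P_n(\zeta_n)|\le4\eta^{1/m}.$$
Since $\eta$ is arbitrary, the claim follows.

Taking $\zeta_n=0$ in the claim shows that $c=1$. Thus $G$ is a non-zero linear combination of the functions $e^{\omega\zeta}$ with $\omega^k=1$.

The function $G-a$ has infinitely many zeros. Otherwise Hadamard's theorem would give $G-a=P(\zeta)e^{\lambda\zeta}$ with a polynomial $P$, which is non-constant because $G(0)=a$. This contradicts the linear independence of the functions $\zeta^je^{\lambda\zeta}$.

Choose $N$ distinct zeros of $G-a$. By Hurwitz's theorem, each is a limit of zeros of $G_n-1/J_n$, that is, of $1$-points of $F_n$. By the claim, $F_n^{(k)}\to1$ at these points. They correspond to $N$ distinct $w_n$-points of $f$ at which $|f^{(k)}|\sim|f^{(k)}(z_n)|\sim S(|w_n|)$. ∎

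### Several variables

For an entire function $f$ on $\mathbb C^n$, put $\|d^kf(z)\|=\max_{|v|=1}|\partial_v^kf(z)|$.

**Corollary.** *Let $f$ be a transcendental entire function on $\mathbb C^n$, and let $\varepsilon>0$. For every $w$ of sufficiently large modulus there is $z\in\mathbb C^n$ with*
$$f(z)=w,\qquad\|d^kf(z)\|\ge(1-\varepsilon)\max_{|\zeta|\le r}\|d^kf(\zeta)\|,$$
*where $\max_{|\zeta|\le r}|f(\zeta)|=|w|$.*

*Proof.* Let $\mathcal F$ consist of the functions $\zeta\mapsto f(z+\zeta v)$, with $z\in\mathbb C^n$ and $|v|=1$. Then
$$D(w)=\sup_{f(z)=w}\|d^kf(z)\|,\qquad S(|w|)\ge\max_{|\zeta|\le r}\|d^kf(\zeta)\|.$$
By Theorem 2, either $D(w)=\infty$ for all large $w$, or $D(w)\sim S(|w|)$. ∎

## 6. Proof of Theorem 4

For a polynomial $P$, put $\nu(P)=\sup_{\mathbb C}|P^{(k)}|/\Psi(|P|)$. Suppose that $P\not\equiv0$ has degree $d$ and $\nu(P)<1$. Put
$$m=d+k+1,\qquad P_a(z)=P(z)(1-z/a)^m\quad(a\ge1).$$
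We show that $\nu(P_a)<1$ for all large $a$.

Choose $R_0\ge1$ such that the zeros of $P$ lie in $|z|\le R_0/2$. For $|z|\ge R_0$ and $z\ne a$, put $\delta=\min(|z|,|z-a|)$. With constants independent of $a$ and $z$,
$$|P_a^{(k)}(z)|\le C|P_a(z)|\,\delta^{-k},\qquad |P_a(z)|\le C|z|^d|1-z/a|^m .$$

If $|z-a|\ge|z|/2$, then $\delta\ge|z|/2$ and $|P_a(z)|\le C|z|^{d+m}$. Hence
$$|P_a^{(k)}(z)|\le C|z|^{-1/2}\,|P_a(z)|^{1-1/(2d+2m)}.$$

If $|z-a|<|z|/2$, then $|z|<2a$ and $|P_a(z)|\le Ca^{d-m}\delta^m$. Hence
$$|P_a^{(k)}(z)|\le Ca^{-k(m-d)/m}\,|P_a(z)|^{1-k/m}.$$
This also holds at $z=a$, because $m>k$.

For $0<\beta<1$ we have $t^\beta\le C_\beta\Psi(t)$ on $[0,\infty)$. So there is $R$ such that $|P_a^{(k)}(z)|\le\frac12\Psi(|P_a(z)|)$ whenever $|z|\ge R$ and $a\ge R$. On $|z|\le R$, the quotient $|P_a^{(k)}|/\Psi(|P_a|)$ converges uniformly to $|P^{(k)}|/\Psi(|P|)$ as $a\to\infty$. Thus $\nu(P_a)<1$ for large $a$.

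Start with $P=1$ and repeat this step, choosing $a_j\ge2^jm_j$ at the $j$-th stage. The product
$$f(z)=\prod_{j\ge1}(1-z/a_j)^{m_j}$$
converges locally uniformly. It has infinitely many zeros and $f(0)=1$, so it is transcendental. Every partial product has $\nu<1$, and therefore $|f^{(k)}|\le\Psi(|f|)$. ∎
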